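\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\pf}{\noindent{\em Proof}. }
\newcommand{\qed}{\hfill$\Box$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\title{Symplectization and the classification of deformations of symplectic Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

To quantize a Poisson manifold $M$ in the sense of \cite{BFFLS} is to give an associative product
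$$
f*g=fg+\sum_{n\geq1}(i\hbar)^n m_n(f,g)
$$
on $C^\infty(M)[[\hbar]]$, with unit $1$, where the $m_n$ are bidifferential operators and $m_1(f,g)-m_1(g,f)=\{f,g\}$.

Kontsevich's formality theorem \cite{Ko} describes all such products. For symplectic $M$ the answer is older. Products exist \cite{DL1,F}, and up to isomorphism they are parametrized by formal series of classes in $H^2(M,\C)$ \cite{NT0,De,BCG}.

Nest and Tsygan \cite{NT} extended this to symplectic Lie algebroids, that is, to Lie algebroids $E$ on $M$ with a closed non-degenerate $E$-two-form $\omega$. Examples include symplectic foliations, symplectic forms with logarithmic poles, and Lie algebras with a non-degenerate two-cocycle. In an {\em $E$-deformation} the $m_n$ are tensors in the enveloping algebra of $E$. Isomorphisms are series $1+O(\hbar)$ with coefficients in that algebra, and derivations have coefficients there too. All identities are imposed on the tensors themselves, which matters when the anchor is not injective.

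We give a short proof of the main theorem of \cite{NT}, and of its companion on derivations.

\begin{thm}\label{main}
For any symplectic Lie algebroid $(E,\omega)$ on $M$ there is a canonical bijection from
$$
\frac1{i\hbar}\,\omega+{}^EH^2(M,\C[[\hbar]])
$$
onto the set of isomorphism classes of $E$-deformations.
\end{thm}

\begin{thm}\label{der}
In the Lie algebra of derivations of an $E$-deformation, the inner derivations $\hbar^{-1}[f,\cdot\,]$ form an ideal. The quotient is the abelian Lie algebra ${}^EH^1(M,\C[[\hbar]])$.
\end{thm}

The proof in \cite{NT} deforms the bundle of $E$-jets, identifies it with a Weyl bundle, constructs Fedosov connections and classifies them up to gauge. The case of a Lie algebra is treated by Fedosov's method in \cite{ESW}. Theorem \ref{main} can also be deduced from formality for Lie algebroids \cite{Ca}. The arguments of \cite{DL1,De} work with local primitives of $\omega$, and for an algebroid these need not exist.

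The proof below uses no jets, Weyl bundles, connections, local normal forms or formality. Its inputs are Cartan's calculus and the theorems of Poincar\'e--Birkhoff--Witt and Hochschild--Kostant--Rosenberg. It is valid for any Lie--Rinehart algebra over $\Q$ whose underlying module is finitely generated and projective.

The idea is to make $\omega$ exact. Extend $E$ centrally by $\omega$, so that $\omega=d\lambda$, adjoin a variable $t$, and quantize the form $d(t\lambda)$ homogeneously in $t$. At order $n$, the obstruction to existence is a closed three-form of weight $3-n$, and the obstruction to uniqueness is a closed two-form of weight $2-n$. Closed forms of non-zero weight are exact, and in weight zero the obstructions vanish by symmetry. Setting $t=1$ gives a canonical deformation for $\omega$. Doing this for formal perturbations of $\omega$ gives all deformations.

Sections \ref{prel}--\ref{class} contain the whole proof. Section \ref{fed} is a complement, which checks that our bijection agrees with the curvature class of \cite{NT}. The holomorphic and index theorems of \cite{NT} are not treated.

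\begin{remark}
\begin{em}
Several ingredients come from earlier work. The obstruction theory goes back to \cite{NV}, and the use of a Liouville field to kill obstructions is due to De Wilde and Lecomte \cite{DL2,DL1}. Quantization through the central extension or the contactification appears in \cite{Dr,Gu,BdM,PS}. For symplectic algebroids it is used in \cite{CLM} to prove existence by Toeplitz operators. Our admissible products are a homogeneous version of the compatible star products that Xu \cite{Xu} attaches to a dynamical $r$-matrix and constructs by Fedosov's method. For $E=TM$, Proposition \ref{compare} is in \cite{BCG}, and the method of Section \ref{family} is that of Bieliavsky and Bonneau \cite{BB}, who start from Fedosov's product. What we have not found elsewhere is the weight argument within the complex of admissible series, which gives existence and uniqueness globally.
\end{em}
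\end{remark}

\section{Polydifferential operators}\label{prel}

\subsection{Cochains}

Let $K$ be a commutative $\Q$-algebra and $(R,L)$ a Lie--Rinehart algebra over $K$. Thus $R$ is a commutative $K$-algebra, and $L$ is an $R$-module and a Lie algebra over $K$. It acts on $R$ by derivations, $R$-linearly in $L$, and $[X,fY]=X(f)Y+f[X,Y]$. We always take $L$ finitely generated and projective. For Theorems \ref{main} and \ref{der},
$$
K=\C,\qquad R=C^\infty(M,\C),\qquad L=\Gamma(M,E\otimes\C),\qquad \nu=i\hbar .
$$

Let $(\Omega^\bullet,d)$ be the de Rham complex $\Lambda^\bullet L^*$. Let $U=R\oplus U^+$ be the enveloping algebra, where $U^+$ is the left ideal generated by $L$. The Poincar\'e--Birkhoff--Witt theorem \cite{Ri} states that ${\rm gr}\,U=\Sym_RL$ for the filtration by order.

\begin{definition}
\begin{em}
The {\bf cochains} and the {\bf normalized cochains} of degree $k$ are the elements of
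$$
\cD^k=U^{\otimes_Rk}\qquad\text{and}\qquad \cC^k=(U^+)^{\otimes_Rk}.
$$
An {\bf $L$-algebra} is a commutative $R$-algebra $B$ with an $R$-linear Lie homomorphism $L\to{\rm Der}_KB$ extending the action on $R$.
\end{em}
\end{definition}

A cochain $u_1\otimes\dots\otimes u_k$ acts on any $L$-algebra by $(f_1,\dots,f_k)\mapsto u_1(f_1)\cdots u_k(f_k)$. In the free $L$-algebra $\Sym_R(\bigoplus_iUx_i)$, the map $c\mapsto c(x_1,\dots,x_k)$ identifies $\cD^k$ with the part multilinear in $x_1,\dots,x_k$. Hence substituting one cochain into another gives a cochain; this is the usual operation defined by the coproduct of $U$. Moreover, an identity of cochains holds if and only if it holds on all $L$-algebras. We therefore compute with cochains as with operators.

\subsection{The Hochschild differential}

For any $\mu\in\cD^2$ and $c\in\cD^k$ put
\begin{align*}
a(\mu)(f,g,h)&=\mu(f,\mu(g,h))-\mu(\mu(f,g),h),\\
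b_\mu c\,(f_0,\dots,f_k)&=\mu(f_0,c(f_1,\dots,f_k))+\sum_{i=1}^k(-1)^ic(\dots,\mu(f_{i-1},f_i),\dots)\\
&\qquad+(-1)^{k+1}\mu(c(f_0,\dots,f_{k-1}),f_k).
\end{align*}
As usual, $b_\mu^2=0$ when $a(\mu)=0$. For every $\mu$, and for $c\in\cD^2$, expansion gives
\begin{equation}\label{ids}
b_\mu a(\mu)=0,\qquad b_\mu\mu=2a(\mu),\qquad a(\mu+c)=a(\mu)+b_\mu c+a(c).
\end{equation}
Let $\Alt c$ be the signed sum of $c$ over all permutations of its arguments. Write $F=\Alt c$ and $[f,g]=\mu(f,g)-\mu(g,f)$. Collecting the outer and the inner terms of $b_\mu c$ separately gives
\begin{equation}\label{ce}
\begin{split}
\Alt(b_\mu c)(f_0,\dots,f_k)&=\sum_i(-1)^i[f_i,F(\dots\widehat{f_i}\dots)]\\
&\quad+\sum_{i<j}(-1)^{i+j}F([f_i,f_j],\dots\widehat{f_i}\dots\widehat{f_j}\dots).
\end{split}
\end{equation}
Set $m_0=1\otimes1$ and $b=b_{m_0}$. The words cocycle and coboundary refer to the complex $(\cC^\bullet,b)$. By (\ref{ce}), $\Alt\circ\, b=0$.

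\begin{proposition}[Hochschild--Kostant--Rosenberg]\label{hkr}
Alternating tensors in $L^{\otimes k}$ are cocycles, and every cocycle in $\cC^k$ is the sum of such a tensor and a coboundary.
\end{proposition}

See \cite[Theorem 1.2]{Ca}. The proof there applies to any $(R,L)$ as above: $b$ is $R$-linear and preserves the filtration by total order, and the associated graded complex is the reduced cobar complex of $\Sym_RL$. After localizing, $L$ is free, and the cohomology of that complex is $\Lambda^\bullet L$.

\subsection{Symbols}

Fix a closed non-degenerate $\omega\in\Omega^2$. For $\alpha\in\Omega^1$ define $\alpha^\sharp\in L$ by $\omega(X,\alpha^\sharp)=\alpha(X)$. The Poisson tensor $\pi\in L\otimes_RL$ is $\pi(\alpha,\beta)=\omega(\alpha^\sharp,\beta^\sharp)$.

\begin{definition}
\begin{em}
If $\Alt c$ lies in $L^{\otimes k}$, the {\bf symbol} $\sigma(c)\in\Omega^k$ is given by
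$$
\sigma(c)(\alpha_1^\sharp,\dots,\alpha_k^\sharp)=(\Alt c)(\alpha_1,\dots,\alpha_k).
$$
\end{em}
\end{definition}

By Proposition \ref{hkr}, every cocycle has a symbol, every form is the symbol of a cocycle, and a cocycle with zero symbol is a coboundary. The cocycles of degree one are the $X\in L$, and $\sigma(X)=\iota_X\omega$.

\begin{lemma}\label{symb}
If $\Alt\mu=\pi$ and $c$ is a cocycle, then $\sigma(b_\mu c)=d\sigma(c)$.
\end{lemma}

\pf For $f$ in an $L$-algebra $B$, put $\xi_f=(df)^\sharp\in B\otimes_RL$. Then $[f,g]=\pi(df,dg)=\xi_f(g)$. Since $\iota_{\xi_f}\omega=-df$ and $d\omega=0$, the element $\xi_f$ preserves $\omega$, and so $[\xi_f,\xi_g]=\xi_{[f,g]}$. Also $(\Alt c)(f_1,\dots,f_k)=\sigma(c)(\xi_{f_1},\dots,\xi_{f_k})$. Thus the right side of (\ref{ce}) is Cartan's formula for $d\sigma(c)(\xi_{f_0},\dots,\xi_{f_k})$. \qed

\subsection{Formal deformations}

\begin{definition}
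\begin{em}
A {\bf product} is a series $m=m_0+\sum_{n\geq1}\nu^nm_n$ with $m_n\in\cC^2$, $bm_1=0$ and $\Alt m_1=\pi$. It is a {\bf deformation} if $a(m)=0$. For $T\in1+\nu\,\cC^1[[\nu]]$ put $m^T(f,g)=T^{-1}m(Tf,Tg)$. The deformations $m$ and $m^T$ are called {\bf isomorphic}.
\end{em}
\end{definition}

For a Lie algebroid these are the $E$-deformations and their isomorphisms. Indeed, normalization of the $m_n$ says that $1$ is the unit, and an isomorphism of unital algebras fixes $1$.

\begin{lemma}\label{lead}
Let $m$ be a product and $P\in\cC^k[[\nu]]$.
\begin{enumerate}
\item[(i)] If $P=\nu^nA+O(\nu^{n+1})$ and $b_mP=O(\nu^{n+2})$, then $A$ is a cocycle with closed symbol.
\item[(ii)] If $P=\nu^{n-1}u+O(\nu^n)$ and $u$ is a cocycle, then $b_mP=\nu^nA+O(\nu^{n+1})$, where $A$ is a cocycle and $\sigma(A)=d\sigma(u)$.
\item[(iii)] If $k=1$, $P=O(\nu)$ and $T=e^P$, then $m^T-m$ and $b_mP$ have the same lowest-order term.
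\item[(iv)] Suppose $a(m)=\nu^nA+O(\nu^{n+1})$, or suppose $m$ and $m+\nu^nA+O(\nu^{n+1})$ are deformations and $n\geq2$. Then $A$ is a cocycle with closed symbol.
\end{enumerate}
\end{lemma}

\pf Write $b_1=b_{m_1}$. In (i), the coefficients of $\nu^n$ and $\nu^{n+1}$ give $bA=0$ and show that $b_1A$ is a coboundary. Apply Lemma \ref{symb}.

In (ii), $A=b_1u+bv$ for some $v$, and Lemma \ref{symb} gives the symbol. As $m$ is associative modulo $\nu^2$, we have $bb_1=-b_1b$, so $bA=0$.

For (iii), put $\ell c=c(P\,\cdot,\cdot)+c(\cdot,P\,\cdot)-P\circ c$. Then $m^T=e^\ell m$ and $\ell m=b_mP$, so $m^T-m=(1+\ell/2+\cdots)\,b_mP$.

Part (iv) follows from (i) and (\ref{ids}). In the first case $b_ma(m)=0$. In the second, the difference $P$ of the two deformations satisfies $b_mP=-a(P)=O(\nu^{2n})$. \qed

\section{The canonical deformation}\label{canon}

\subsection{Symplectization}

Let $\tilde L=L\oplus Rz$, where $z$ acts on $R$ by zero and commutes with $L$, and the bracket of $X,Y\in L$ is $[X,Y]-\omega(X,Y)z$. The Jacobi identity holds because $d\omega=0$. The one-form $\lambda$ with $\lambda(z)=1$ and $\lambda(L)=0$ satisfies $d\lambda=\omega$. Now put
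$$
\hat R=R[t,t^{-1}],\qquad \hat L=\tilde L[t,t^{-1}]\oplus\hat R\,\partial,\qquad \partial=\partial/\partial t,
$$
where $\tilde L$ kills $t$ and commutes with $\partial$. This Lie--Rinehart algebra is symplectic, with
$$
\hat\omega=d(t\lambda)=t\omega+dt\wedge\lambda,\qquad
\hat\pi=t^{-1}\pi+\partial\otimes z-z\otimes\partial,\qquad (dt)^\sharp=z .
$$
Tildes and hats on $\cC$ and $\cD$ refer to $\tilde L$ and $\hat L$. In this section symbols are taken with respect to $\hat\omega$.

Give $t$ and $dt$ {\bf weight} $1$, give $\partial$ weight $-1$, and give $R$, $\tilde L$ and $\tilde L^*$ weight $0$. The Lie derivative along $t\partial$ multiplies a form by its weight. By Poincar\'e--Birkhoff--Witt, a cochain in $\hat\cD^k$ is uniquely a polynomial in $\partial_1,\dots,\partial_k$, written on the right, with coefficients in $\tilde\cD^k[t,t^{-1}]$. Here and below, a subscript on $\partial$, $z$ or $t$ indicates the argument acted on. The normalized cochains of weight $-n$ that do not contain $\partial$ form the subcomplex $t^{-n}\tilde\cC^\bullet$.

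\begin{lemma}\label{weight}
Let $A\in t^{-n}\tilde\cC^k$ be a cocycle with closed symbol, where $k\geq2$ and $n\neq k$. Then $\sigma(A)=d\sigma(u)$ for some cocycle $u\in t^{1-n}\tilde\cC^{k-1}$.
\end{lemma}

\pf The map $\sharp$ lowers weight by one and sends $dt$ to $z$. So the symbols of cocycles in $t^{-n}\tilde\cC^k$ are exactly the $k$-forms of weight $k-n$ killed by $\iota_z$. For $H=\sigma(A)$, Cartan's formula gives
$$
H=d\Bigl(\frac{\iota_{t\partial}H}{k-n}\Bigr).
$$
The form in parentheses is killed by $\iota_z$ and has weight $(k-1)-(n-1)$. \qed

\subsection{Admissible series}

To be able to set $t=1$ later, we prescribe how $t$ multiplies. For an $\hat L$-algebra $B$, make $B[[\nu]]$ a $K[t]$-bimodule by
$$
t\cdot f=tf+\tfrac\nu2\,zf,\qquad f\cdot t=tf-\tfrac\nu2\,zf .
$$

\begin{definition}
\begin{em}
A series $P=\sum\nu^nP_n\in\hat\cD^k[[\nu]]$ is {\bf admissible} if each $P_n$ has weight $-n$ and, on every $\hat L$-algebra,
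\begin{gather*}
P(t\cdot f_1,\dots)=t\cdot P(f_1,\dots),\qquad P(\dots,f_k\cdot t)=P(\dots,f_k)\cdot t,\\
P(\dots,f_i\cdot t,f_{i+1},\dots)=P(\dots,f_i,t\cdot f_{i+1},\dots).
\end{gather*}
\end{em}
\end{definition}

The displayed conditions say that $P$ is a bimodule map on the $k$-th tensor power over $K[t]$. Hence admissibility is preserved by linear combinations and by substitution. In particular $a(m)$, $b_mP$, $e^P$ and $m^T$ are admissible when $m$, $P$ and $T$ are.

\begin{lemma}\label{adm}
If $P=\nu^nA+O(\nu^{n+1})$ is normalized and admissible, then $A\in t^{-n}\tilde\cC^k$. Conversely, for $k=1,2$, every $c\in t^{-n}\tilde\cD^k$ gives an admissible series $\langle c\rangle=\nu^nc+O(\nu^{n+1})$, which is normalized if $c$ is.
\end{lemma}

\pf At order $\nu^n$ the conditions say that $A$ is $t$-linear in each argument. So $A$ does not contain $\partial$.

For $k=1$ take $\langle c\rangle=\nu^nc$, which commutes with $t$ and $z$. For $k=2$ take
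$$
\langle c\rangle=\nu^nc\circ S,\qquad S=\exp\tfrac\nu2(\partial_1z_2-z_1\partial_2).
$$
The three conditions follow from
$$
St_1=(t_1+\tfrac\nu2z_2)S,\quad St_2=(t_2-\tfrac\nu2z_1)S,\quad ct_1=ct_2=tc,\quad c(z_1+z_2)=zc .
$$
The last identity holds because $z$ is a derivation and is central in the enveloping algebra. \qed

\begin{lemma}\label{solve}
Let $m$ be an admissible product for $\hat\omega$, let $k\in\{2,3\}$, and let $A\in t^{-n}\tilde\cC^k$ be a cocycle with closed symbol. Assume that $n>k$, or that $n\geq2$ and $\sigma(A)=0$. Then
$$
b_mP=\nu^nA+O(\nu^{n+1})
$$
for some admissible $P\in\nu^{n-1}\hat\cC^{k-1}[[\nu]]$. If $\sigma(A)=0$, one can take $P=O(\nu^n)$.
\end{lemma}

\pf Take $u=0$ if $\sigma(A)=0$, and take $u$ from Lemma \ref{weight} otherwise. By Lemma \ref{lead}(ii), $b_m\langle u\rangle=\nu^nA'+O(\nu^{n+1})$, where $A'$ is a cocycle with the same symbol as $A$. This series is admissible, so $A'\in t^{-n}\tilde\cC^k$. Proposition \ref{hkr} for $\tilde L$ gives $A-A'=bv$ with $v\in t^{-n}\tilde\cC^{k-1}$. Put $P=\langle u\rangle+\langle v\rangle$. \qed

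\subsection{Existence and uniqueness}

Call a deformation $m$ for $\hat\omega$ {\bf standard} if it is admissible, $m_1=\hat\pi/2$, and $m_2$ is symmetric.

\begin{thm}\label{exuniq}
Standard deformations exist. Any two are related by an admissible isomorphism $T=1+O(\nu^2)$.
\end{thm}

\pf {\bf 1. Existence.} Start from the admissible product $m=\langle m_0\rangle+\langle t^{-1}\pi/2\rangle$. It has $m_1=\hat\pi/2$, so $a(m)=O(\nu^2)$.

Suppose $a(m)=\nu^nA+O(\nu^{n+1})$. By Lemmas \ref{lead}(iv) and \ref{adm}, $A$ is a cocycle in $t^{-n}\tilde\cC^3$ with closed symbol. We check below that Lemma \ref{solve} applies to $A$, and we replace $m$ by $m-P$. In each case $a(P)=O(\nu^{n+1})$, so (\ref{ids}) gives $a(m-P)=O(\nu^{n+1})$.

For $n=2$ we have $A=bm_2+\frac12b_{m_1}m_1$. Thus $\sigma(A)=\frac12d\hat\omega=0$, and $P=O(\nu^2)$. After this step we make $m_2$ symmetric, as follows. The series
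$$
m^\dagger(f,g)=\sum_j(-\nu)^jm_j(g,f)
$$
is admissible, since $\nu\mapsto-\nu$ exchanges the two actions of $t$. It is associative modulo $\nu^3$ and agrees with $m$ modulo $\nu^2$. The associativity equation at order two is affine in $m_2$, so we may replace $m$ by $\frac12(m+m^\dagger)$.

For $n=3$ we have $A=bm_3+b_{m_1}m_2$. As $\Alt m_2=0$, formula (\ref{ce}) gives $\sigma(A)=0$, and $P=O(\nu^3)$.

For $n>3$ the lemma applies directly, and $P=O(\nu^{n-1})$.

The steps with $n\geq3$ leave $m_1$ and $m_2$ unchanged, and the process converges to a standard deformation.

\medskip
{\bf 2. Uniqueness.} Let $m,m'$ be standard, with $m'-m=\nu^nA+O(\nu^{n+1})$ and $n\geq2$. By the same two lemmas, $A$ is a cocycle in $t^{-n}\tilde\cC^2$ with closed symbol. If $n=2$, then $A$ is symmetric and $\sigma(A)=0$. So Lemma \ref{solve} applies for every $n\geq2$, and gives $P$ divisible by both $\nu^2$ and $\nu^{n-1}$. By Lemma \ref{lead}(iii), the standard deformation $m^{\exp P}$ agrees with $m'$ modulo $\nu^{n+1}$. Iterate and take the product of the isomorphisms. \qed

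We now return to $L$. If $B$ is an $L$-algebra, then $B[t,t^{-1}]$ is an $\hat L$-algebra on which $z$ acts by zero. There an admissible series $P$ is $K[t]$-multilinear, so it induces an operator $\bar P$ on $B[t,t^{-1}]/(t-1)=B$. Explicitly, $\bar P\in\cD^k[[\nu]]$ is obtained by deleting all terms that contain $z$ or $\partial$ and setting $t=1$. The map $P\mapsto\bar P$ respects substitution. Hence, for $m$ standard, $\bar m$ is a deformation for $\omega$. We call such deformations {\bf canonical}.

\begin{corollary}\label{can}
Canonical deformations exist and have the form $m_0+\frac\nu2\pi+O(\nu^2)$. Any two are related by an isomorphism $1+O(\nu^2)$. Isomorphisms of triples $(R,L,\omega)$, and reduction modulo an ideal of $K$, carry canonical deformations to canonical deformations.
\end{corollary}

The last assertion holds because both operations preserve the conditions that define a standard deformation.

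\section{Classification}\label{class}

\subsection{Comparison of two deformations}

\begin{lemma}\label{lift}
Let $m$ be a deformation and $\alpha$ a closed one-form. There is a derivation $D_\alpha\in\cC^1[[\nu]]$ of $m$ whose constant term is the element of $L$ with symbol $\alpha$.
\end{lemma}

\pf Adjoin a primitive of $\alpha$. For an $L$-algebra $B$, the rule $X(y)=\alpha(X)$ makes $B[y]$ an $L$-algebra, because $d\alpha=0$. Put
$$
D_\alpha f=\nu^{-1}\bigl(m(f,y)-m(y,f)\bigr).
$$
This is a derivation by associativity. It is given by an element of $\cC^1[[\nu]]$, since the $m_n$ with $n\geq1$ are normalized and $u(y)\in R$ for $u\in U^+$. Its constant term is $-\alpha^\sharp$, whose symbol is $\alpha$. \qed

Write $m\sim_nm'$ if $m'$ is congruent modulo $\nu^n$ to a deformation isomorphic to $m$. Any two deformations satisfy $m\sim_2m'$: by Proposition \ref{hkr}, $m_1'-m_1=bv$, and we can take $T=e^{\nu v}$.

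\begin{proposition}\label{compare}
Let $m$ and $m'=m+\nu^nA+O(\nu^{n+1})$ be deformations, with $n\geq2$. Then $m\sim_{n+1}m'$ if and only if the closed form $\sigma(A)$ is exact. In that case the isomorphism can be chosen of the form $1+O(\nu^{n-1})$.
\end{proposition}

\pf By Lemma \ref{lead}(iii), $m^{\exp P}\equiv m'$ modulo $\nu^{n+1}$ if and only if
\begin{equation}\label{lin}
b_mP=\nu^nA+O(\nu^{n+1}).
\end{equation}
Suppose $\sigma(A)$ is exact, and write $\sigma(A)=d\sigma(u)$ with $u\in L$. By Lemma \ref{lead}(ii) and Proposition \ref{hkr}, (\ref{lin}) has a solution $P=\nu^{n-1}u+\nu^nv$.

Conversely, let $P=\nu^ju+O(\nu^{j+1})$ solve (\ref{lin}). If $j\leq n-2$, Lemma \ref{lead}(i) shows that $u\in L$ and that $\alpha=\sigma(u)$ is closed. Since $b_mD_\alpha=0$, the series $P-\nu^jD_\alpha$ is a solution of higher order. So we may assume $j=n-1$. Then $bu=0$, and $\sigma(A)=d\sigma(u)$ by Lemma \ref{lead}(ii). \qed

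\begin{corollary}\label{limit}
If $m\sim_nm'$ for all $n$, then $m$ and $m'$ are isomorphic.
\end{corollary}

\pf Make $m\equiv m'$ modulo $\nu^2$. Then improve the congruence one order at a time, by isomorphisms $1+O(\nu^{n-1})$. Their product converges. \qed

\subsection{The deformation attached to a formal two-form}\label{family}

Let $\theta\in\nu^{-1}\omega+\Omega^2[[\nu]]$ be closed. With a second formal variable $s$, the form
$$
\Theta=s\,\theta(s)=\omega+O(s)
$$
is symplectic on the Lie--Rinehart algebra $(R[[s]],L[[s]])$ over $K[[s]]$. The cochains of this algebra are the series in $\cD^k[[s]]$ of bounded order. Let $\pi_\Theta$ be the Poisson tensor of $\Theta$, let $q_\Theta$ be a canonical deformation for $\Theta$, and put
$$
m_\theta=q_\Theta\big|_{s=\nu}.
$$
This is a deformation for $\omega$. By Corollary \ref{can}, its isomorphism class depends only on $\theta$.

\begin{lemma}\label{pert}
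If $\theta'-\theta=\nu^{n-2}\beta+O(\nu^{n-1})$ with $n\geq2$, then $m_{\theta'}$ is isomorphic to a deformation $m_\theta+\nu^nA+O(\nu^{n+1})$ with $\sigma(A)=-\beta$.
\end{lemma}

\pf Modulo $s^{n-1}$, both $q_\Theta$ and $q_{\Theta'}$ are canonical deformations for the same form. So they are related there by an isomorphism $1+O(\nu^2)$. Lift it to a series $T=1+O(\nu^2)$ whose coefficients are polynomial in $s$. Then
$$
q_{\Theta'}^T-q_\Theta=\tfrac\nu2(\pi_{\Theta'}-\pi_\Theta)+O(\nu^2s^{n-1}).
$$
Inverting $\Theta'=\Theta+s^{n-1}\beta+O(s^n)$ gives
$$
(\pi_{\Theta'}-\pi_\Theta)(\alpha_1,\alpha_2)=-s^{n-1}\beta(\alpha_1^\sharp,\alpha_2^\sharp)+O(s^n).
$$
Now set $s=\nu$. \qed

\begin{lemma}\label{moser}
If $\theta'-\theta\in d\,\Omega^1[[\nu]]$, then $m_\theta$ and $m_{\theta'}$ are isomorphic.
\end{lemma}

\pf This is Moser's argument. Suppose $\Theta'-\Theta=d(s^j\alpha+O(s^{j+1}))$ with $j\geq1$, and choose $X\in L$ with $\iota_X\omega=\alpha$. The Lie derivative $\mathcal L_X$ gives an automorphism $\exp(s^j\mathcal L_X)$ of $(R[[s]],L[[s]])$. It changes $\Theta$ by $d(s^j\alpha+O(s^{j+1}))$, and it acts on cochains as conjugation by $e^{s^jX}$. Composing these automorphisms for $j=1,2,\dots$, we obtain one that takes $\Theta$ to $\Theta'$ and $q_\Theta$ to $q_\Theta^T$, with $T\in1+s\,\cC^1[[s]]$. By Corollary \ref{can}, $q_\Theta^T$ is canonical for $\Theta'$. Set $s=\nu$. \qed

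\subsection{Proof of Theorem \ref{main}}

By Lemma \ref{moser}, $[\theta]\mapsto[m_\theta]$ is a well-defined map from $\nu^{-1}\omega+H^2(\Omega^\bullet)[[\nu]]$ to the set of isomorphism classes of deformations. It depends on no choices.

\medskip
{\bf 1. Injectivity.} Suppose $[\theta]\neq[\theta']$. After changing $\theta'$ by an exact form, we have $\theta'-\theta=\nu^{n-2}\beta+O(\nu^{n-1})$ with $n\geq2$ and $\beta$ not exact. By Lemma \ref{pert} and Proposition \ref{compare}, $m_\theta\not\sim_{n+1}m_{\theta'}$.

\medskip
{\bf 2. Surjectivity.} Given a deformation $m$, we construct closed forms $\theta^{(n)}$ with $m\sim_nm_{\theta^{(n)}}$. Start with $\theta^{(2)}=\nu^{-1}\omega$. If $m$ is isomorphic to $m_{\theta^{(n)}}+\nu^nA+O(\nu^{n+1})$, put
$$
\theta^{(n+1)}=\theta^{(n)}-\nu^{n-2}\sigma(A).
$$
This form is closed by Lemma \ref{lead}(iv). By Lemma \ref{pert} and Proposition \ref{compare}, $m\sim_{n+1}m_{\theta^{(n+1)}}$.

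The $\theta^{(n)}$ converge to a closed form $\theta$, and Lemma \ref{pert} gives $m_\theta\sim_nm_{\theta^{(n)}}\sim_nm$ for all $n$. By Corollary \ref{limit}, $m$ is isomorphic to $m_\theta$. \qed

\begin{remark}
\begin{em}
On a non-compact $M$ one may allow operators whose order is only locally bounded. Since $b$ is $R$-linear, Proposition \ref{hkr} extends to them by a partition of unity, and the proof is unchanged.
\end{em}
\end{remark}

\subsection{Derivations: proof of Theorem \ref{der}}

Extend $\alpha\mapsto D_\alpha$ linearly to closed forms $\alpha\in\Omega^1[[\nu]]$. This map is injective, as one sees from lowest-order terms. By Lemma \ref{lead}(i), the lowest-order coefficient of any derivation is an element of $L$ with closed symbol. Successive subtraction therefore shows that every derivation is some $D_\alpha$.

For $g\in R[[\nu]]$ we have $D_{dg}=\nu^{-1}[\,\cdot\,,g]$, where the bracket is the commutator of $m$. So exact forms correspond to inner derivations. Finally, any derivation $D$ also acts on $B[y][[\nu]]$, and
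$$
[D,D_\alpha]=\nu^{-1}[\,\cdot\,,Dy],\qquad Dy\in R[[\nu]].
$$
Thus all commutators of derivations are inner. \qed

\section{Comparison with the curvature class}\label{fed}

In \cite{NT} the class of a deformation is the curvature of a Fedosov connection that represents it. To compare this with our parameter $\theta$ we must recall Fedosov's construction. Nothing in this section was used above.

Let $W=\widehat{\Sym}(L^*)[[\nu]]$, with the Moyal product $\circ$ defined by $\pi$. Let $\nabla$ be an $L$-connection on $L$ that preserves $\omega$, possibly with torsion. On $W$ we have $\nabla^2=\nu^{-1}\ad\kappa$, with $\kappa$ a two-form with quadratic values. Let $\gamma$ be the $W$-valued one-form $X\mapsto\iota_X\omega$. Then $\delta=-\nu^{-1}\ad\gamma$ is the Koszul differential; let $\delta^{-1}$ be its standard homotopy.

Fedosov's theorem (\cite{F}; see \cite{KS} for torsion and \cite[\S3.5]{NT} for algebroids) says the following. Iterating
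\begin{equation}\label{rec}
r=\delta^{-1}(\nabla\gamma+\kappa+\nabla r+\nu^{-1}r\circ r)
\end{equation}
from $r=0$ produces a solution $r$, and $\nabla^F=\nabla+\nu^{-1}\ad(\gamma+r)$ is flat, with curvature $\nu^{-1}\omega$. Each function $f$ is the value at the origin of a unique flat section $\tilde f$. The value of $\tilde f\circ\tilde g$ at the origin defines a deformation $f*g$. The construction is algebraic, and applies over any $K$ once $\nabla$ is given.

\begin{proposition}
For each $\theta$, the deformation $m_\theta$ is isomorphic to the algebra of flat sections of a Fedosov connection with curvature $\theta$.
\end{proposition}

\pf {\bf 1. The product $*$ is canonical.} This step adapts \cite{Xu}. Define a connection on $\hat L$, preserving $\hat\omega$, by making $z$ and $\partial$ parallel and putting
$$
\hat\nabla_XY=\nabla_XY,\qquad\hat\nabla_zY=0,\qquad\hat\nabla_\partial Y=Y/2t\qquad(X,Y\in L).
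$$
Write $\tau$ and $\phi$ for $dt$ and $\lambda$ regarded as generators of $\hat W$, so that $[\tau,\phi]=\nu$. Then
$$
\hat\gamma=t\gamma+\phi\,dt-\tau\lambda,\qquad
\hat\nabla\hat\gamma=t\nabla\gamma+\tfrac12dt\wedge\gamma-\tau\omega,\qquad\hat\kappa=t\kappa .
$$
The $\hat W$-valued forms that involve neither $\phi$ nor $\lambda$ are stable under $\circ$, $\hat\nabla$ and $\delta^{-1}$. On them, the restriction $t=1$, $\tau=dt=0$ commutes with these three operations. By (\ref{rec}), $\hat r$ is such a form and restricts to $r$.

It follows that $t+\tau$ is flat and that $\hat\nabla^F_z=z-\partial/\partial\phi$. So the Fedosov product $\hat*$ of $\hat L$ satisfies $t\,\hat*\,f=t\cdot f$ and $f\,\hat*\,t=f\cdot t$. By associativity it satisfies the bimodule conditions. The construction is homogeneous when $t$, $\tau$ and $\nu$ have weight one, so $\hat*$ is admissible.

The map $\nu\mapsto-\nu$ is an anti-automorphism of $\hat W$, so $\hat r$ and the flat sections $\tilde f$ of $\nu$-independent functions are even in $\nu$. Hence $\hat*^\dagger=\hat*$, and $\hat*$ is standard.

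On $B[t,t^{-1}]$, where $z=0$, flat sections do not involve $\phi$. They restrict, multiplicatively, to flat sections of $\nabla^F$. Thus the reduction of $\hat*$ is $*$.

\medskip
{\bf 2. General $\theta$.} Write $\Theta=\omega(J\,\cdot,\cdot)$ with $J=1+O(s)$. The module automorphism $J^{1/2}$ identifies $(L[[s]],\Theta)$ with $(L[[s]],\omega)$. Use it to transport $\nabla$ and to identify the two Weyl algebras; this does not change values at the origin. By step 1 over $K[[s]]$, we may take for $q_\Theta$ the Fedosov product of a connection with curvature $\nu^{-1}\Theta$. Setting $s=\nu$ gives a Fedosov connection on $W$ with curvature $\theta$, and its product is $m_\theta$. \qed

\end{document}
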